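# An elementary proof of injectivity of the attenuated ray transform for connections and Higgs fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain, Salo and Uhlmann proved that on a simple surface the ray transform attenuated by a unitary connection and a skew-Hermitian Higgs field is injective modulo the natural obstruction. Their proof and its later versions use holomorphic integrating factors obtained from a microlocal surjectivity theorem of Pestov and Uhlmann. We give a short, self-contained proof that does not use this theorem. A single explicit integrating factor suffices. It is built from $e^{\lambda\rho}$, where $\rho$ is the angle at which a geodesic leaves a slightly larger surface.

## 1. Introduction

Let $(M,g)$ be a simple surface: it is compact, its boundary is strictly convex, every geodesic leaves it in finite time, and it has no conjugate points. This is equivalent to the definition by exponential maps in [PSU12]; see [PSU23, §3.8]. Such a surface is a disc, and we fix an orientation.

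Let $SM$ be the unit tangent bundle and $X$ the generator of the geodesic flow $\varphi_t$. Let $\partial_+SM$ and $\partial_-SM$ be the closed sets of inward and outward unit vectors at $\partial M$. We regard functions and 1-forms on $M$ as functions on $SM$.

A *unitary pair* $(A,\Phi)$ consists of a smooth 1-form $A$ and a smooth function $\Phi$ on $M$, both with values in the skew-Hermitian $n\times n$ matrices. For $f\in C^\infty(SM,\mathbb C^n)$, solve
$$(X+A+\Phi)u^f=-f,\qquad u^f|_{\partial_-SM}=0$$
along each geodesic. The attenuated ray transform of $f$ is $I_{A,\Phi}f=u^f|_{\partial_+SM}$. The scattering data of the pair is $C^{A,\Phi}=U_{A,\Phi}|_{\partial_-SM}$, where $U_{A,\Phi}$ is the matrix solution of $(X+A+\Phi)U_{A,\Phi}=0$ equal to $\mathrm{Id}$ on $\partial_+SM$.

We prove the two main theorems of [PSU12].

**Theorem 1.** *Let $(A,\Phi)$ be a unitary pair on a simple surface. Let $f=F+\alpha$, where $F$ is a smooth $\mathbb C^n$-valued function and $\alpha$ is a smooth $\mathbb C^n$-valued 1-form on $M$. If $I_{A,\Phi}f=0$, then $p=-u^f$ is a smooth function on $M$, and*
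$$p|_{\partial M}=0,\qquad F=\Phi p,\qquad \alpha=dp+Ap.$$

**Theorem 2.** *Let $(A,\Phi)$ and $(B,\Psi)$ be unitary pairs on a simple surface with $C^{A,\Phi}=C^{B,\Psi}$. Then there is a smooth $U:M\to U(n)$ with*
$$U|_{\partial M}=\mathrm{Id},\qquad B=U^{-1}dU+U^{-1}AU,\qquad \Psi=U^{-1}\Phi U.$$

### Previous proofs

Salo and Uhlmann [SU11] treated scalar attenuations on simple surfaces using fibrewise holomorphic integrating factors. The proof in [PSU12] uses such a factor to add a large multiple of the area form to the curvature of $A$, and then applies a Pestov identity. Earlier Euclidean and perturbative results, due to Eskin, Finch–Uhlmann, Novikov and Sharafutdinov, are reviewed there.

The deep step is the existence of the integrating factor. It rests on the theorem of Pestov and Uhlmann [PU05] that the adjoint $I_0^*$ of the unattenuated transform is surjective: every smooth function on $M$ is the fibre average of a smooth first integral of the geodesic flow. That theorem uses the injectivity of $I_0$, the fact that $I_0^*I_0$ is an elliptic pseudodifferential operator, and Fredholm theory.

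The later proofs known to me all keep this step. They include the monograph [PSU23], the quantitative version [MNP21], and the extension to $GL(n,\mathbb C)$ in [PS20], which reduces to the unitary case. The recent asymptotically hyperbolic version [EG26] first proves a new surjectivity theorem for $I_0^*$. The other constructions of integrating factors do not give a shortcut. That of [Mo16] requires certain Fredholm equations to be invertible, and that of [BP23] uses Theorem 1 itself.

### What is new

We keep the strategy of [PSU12], which is to make the curvature large and apply a Pestov identity, but we remove its deep step.

The added curvature need not be a constant multiple of the area form. It only needs a sign. So it suffices to find one first integral whose fibre average is strictly subharmonic. If $\rho$ is any first integral without critical points, then $e^{\lambda\rho}$ has this property for large $\lambda$ (Lemma 3). Exponentiating in this way is the classical device behind Hopf's barriers and Hörmander's Carleman weights, but I have not seen it used to construct integrating factors. It replaces both the surjectivity theorem and Section 4 of [PSU12], and it works even in the presence of conjugate points.

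Two other steps are shortened versions of known arguments.

- The hardest Higgs term is estimated in [PSU12, §7] by an induction over Fourier modes and a passage to the limit. We replace this by one integration by parts with the antipodal map.
- Smoothness of $u^f$ is proved directly, without characterizing the smooth solutions of the transport equation. The underlying fold argument is that of [PU05].

Apart from calculus and ODE theory, the proof uses only the textbook facts in Section 2.

## 2. Standard facts

All of the following can be found in [PSU23].

**The frame.** Let $V$ generate the rotation of the fibres of $SM$, and let $K$ be the Gaussian curvature. Then
$$X_\perp:=[X,V],\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV. \tag{1}$$
The fields $X,X_\perp,V$ form a frame and preserve the Liouville measure. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(SM,\mathbb C^n)$. Since $V$ is tangent to $\partial SM$, we have $(Vu,v)=-(u,Vv)$. The same identity holds for $X$ and $X_\perp$ if $u$ or $v$ vanishes on $\partial SM$.

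**Fourier modes.** A smooth function on $SM$ has a fibrewise Fourier series $u=\sum_{k\in\mathbb Z}u_k$, where $Vu_k=iku_k$. Every subseries is smooth, and vanishes on $\partial SM$ if $u$ does. Mode $0$ consists of the functions on $M$, and $u_0$ is the fibre average of $u$. The 1-forms are the functions with modes $\pm1$ only.

Modes add under multiplication and change sign under complex conjugation. By (1), the Guillemin–Kazhdan operators $\eta_\pm=\frac12(X\pm iX_\perp)$ [GK80] shift modes by $\pm1$, and $X=\eta_++\eta_-$.

For scalar or vector valued functions, put
$$\mathcal F_m=\{u\text{ smooth on }SM:\ u_k=0\text{ for all }k>m\}.$$
If $w\in\mathcal F_0$ is scalar, the power series shows that $e^{\pm w}\in\mathcal F_0$. Hence multiplication by $e^w$ is a bijection of each $\mathcal F_m$.

**The index form.** If a unit speed geodesic $\gamma:[0,\ell]\to M$ has no conjugate points, then
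$$\int_0^\ell\big(|y'|^2-K(\gamma(t))|y|^2\big)\,dt\ge0\qquad\text{whenever }y(0)=y(\ell)=0. \tag{2}$$
This holds for smooth real $y$, and so for $\mathbb C^n$-valued $y$.

**Santaló's formula.** An integral over $SM$ can be computed by integrating first along the maximal geodesics and then against a positive measure on $\partial_+SM$.

Finally, we embed $M$ isometrically in a closed oriented surface $N$. We fix a smooth function $r$ near $M$ that is negative in the interior of $M$ and equals the signed distance to $\partial M$ near $\partial M$.

## 3. An explicit integrating factor

Put
$$L=X^2+X_\perp^2+V^2=2(\eta_+\eta_-+\eta_-\eta_+)+V^2.$$
The second expression shows that $L$ preserves Fourier modes. On functions on $M$ it is the Laplacian.

**Lemma 3.** *There are a real function $h_0\in C^\infty(M)$ and a scalar function $w\in\mathcal F_0$ such that*
$$Lh_0>0\ \text{ on }M,\qquad Xw=iX_\perp h_0 .$$

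*Proof.* Choose $\varepsilon>0$ so small that the curves $\{r=c\}$, $0\le c\le\varepsilon$, have geodesic curvature $\kappa>0$. Along a unit speed geodesic in this collar, $r''=\kappa(1-r'^2)$. So once a geodesic has left $M$, even tangentially, $r'$ is positive and nondecreasing in the collar. The geodesic of any $z\in SM$ therefore reaches $\Gamma=\{r=\varepsilon\}$ at a first time $T(z)$, and crosses it transversally.

By the implicit function theorem, $T$ is smooth near $SM$. The map $z\mapsto\varphi_{T(z)}z$ is the projection along the flow onto a transversal surface, namely the set of strictly outward unit vectors based on $\Gamma$. It is therefore a submersion. The oriented angle with the outer normal of $\Gamma$, taken in $(-\pi/2,\pi/2)$, is a coordinate on this surface. Let $\rho(z)$ be this angle for $\varphi_{T(z)}z$. Then $\rho$ is smooth on $SM$, $X\rho=0$, and $d\rho$ vanishes nowhere.

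Set $h=e^{\lambda\rho}$. Then $Xh=0$. By compactness, for a large constant $\lambda$,
$$Lh=e^{\lambda\rho}\Big(\lambda^2\big((X_\perp\rho)^2+(V\rho)^2\big)+\lambda L\rho\Big)>0\quad\text{on }SM.$$
Averaging over the fibres gives $Lh_0=(Lh)_0>0$.

Now let
$$w=h_0+2(h_{-2}+h_{-4}+\cdots)\in\mathcal F_0 .$$
The equation $Xh=0$ says that $\eta_-h_k+\eta_+h_{k-2}=0$ for every $k$. Hence all modes of $Xw$ below $-1$ cancel, and
$$Xw=\eta_+h_0+\eta_-h_0+2\eta_+h_{-2}=\eta_+h_0-\eta_-h_0=iX_\perp h_0.\qquad\square$$

## 4. The energy inequality

To a unitary pair we associate the operator $P=X+A+\Phi$ and two matrix functions on $SM$:
$$R=-X(VA)-X_\perp(A+\Phi)-[A+\Phi,VA],\qquad \Theta=X\Phi+[A,\Phi]+2\Phi^2. \tag{3}$$
In (3) the vector fields differentiate the matrix entries.

**Lemma 4.** *Let $v=\sum_{k\ge1}v_k$ be smooth and vanish on $\partial SM$. If $Pv\in\mathcal F_1$, then*
$$\operatorname{Re}(Rv,Vv)\le\tfrac12\|\Theta\|_\infty\|v\|^2 .$$

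*Proof.* We first derive the Pestov identity of [PSU12], by commutators as in [PSU13]. Let $Q=[P,V]=X_\perp-(VA)$. From (1) and $V^2A=-A$ we get
$$[V,Q]=P-\Phi,\qquad [P,Q]=-KV+R.$$
Both $P$ and $Q$ are formally skew-adjoint, and $Vv$ vanishes on $\partial SM$. Therefore
$$
\begin{aligned}
\|PVv\|^2-\|VPv\|^2&=\operatorname{Re}(Qv,\,PVv+VPv)\\
&=-\operatorname{Re}(PQv,Vv)-\operatorname{Re}(VQv,Pv)\\
&=-\operatorname{Re}([P,Q]v,Vv)-\operatorname{Re}([V,Q]v,Pv).
\end{aligned}
$$
The last step uses $\operatorname{Re}(QPv,Vv)+\operatorname{Re}(QVv,Pv)=0$. Substituting the commutators gives
$$\operatorname{Re}(Rv,Vv)=\Big[(KVv,Vv)-\|PVv\|^2\Big]+\Big[\|VPv\|^2-\|Pv\|^2\Big]+\operatorname{Re}(\Phi v,Pv). \tag{4}$$

*The first bracket is nonpositive.* Along a maximal geodesic, let $U(t)$ be a unitary solution of $U'+(A+\Phi)U=0$, and put $y=U^{-1}Vv$. Then $|y|=|Vv|$, $|y'|=|PVv|$, and $y$ vanishes at both ends. Apply (2) and Santaló's formula.

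*The second bracket is nonpositive.* Since $v$ has only modes $k\ge1$, the function $Pv$ has only modes $k\ge0$. It also lies in $\mathcal F_1$, so it has only modes $0$ and $1$. Thus $\|VPv\|\le\|Pv\|$.

*The last term.* Let $Jv=\sum(-1)^kv_k$ be the pullback by the antipodal map of the fibres. The operator $J$ is unitary and self-adjoint. It commutes with $\Phi$ and anticommutes with $X+A$. Hence $\Phi J$ is skew-adjoint, and
$$P\,\Phi J+\Phi J\,P=\big([X+A,\Phi]+2\Phi^2\big)J=\Theta J.$$
The only mode that $\Phi v$ and $Pv$ can share is $k=1$, on which $J=-1$. So
$$2\operatorname{Re}(\Phi v,Pv)=-(\Phi Jv,Pv)-(Pv,\Phi Jv)=(\Theta Jv,v)\le\|\Theta\|_\infty\|v\|^2 .$$
Inserting the three bounds in (4) proves the lemma. $\square$

Combining the two lemmas gives the main step.

**Proposition 5.** *Let $(A,\Phi)$ be a unitary pair, and let $u\in C^\infty(SM,\mathbb C^n)$ vanish on $\partial SM$. If $Pu\in\mathcal F_1$, then $u\in\mathcal F_0$.*

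*Proof.* Take $h_0$ and $w$ from Lemma 3, and let $c=\min_M Lh_0>0$. For $s>0$ put
$$A_s=A-is(X_\perp h_0)\,\mathrm{Id}.$$
Since $X_\perp h_0$ is a real 1-form, $(A_s,\Phi)$ is a unitary pair. Let $P_s,R_s,\Theta_s$ be the objects associated with it. The added term is scalar and $VX_\perp h_0=Xh_0$, so (3) gives
$$\Theta_s=\Theta,\qquad R_s=R+is(X^2h_0+X_\perp^2h_0)=R+is\,Lh_0 .$$

Since $Xw=iX_\perp h_0$, we have $P_s(e^{sw}u)=e^{sw}Pu\in\mathcal F_1$. Define
$$v=\sum_{k\ge1}(e^{sw}u)_k,\qquad E=\sum_{k\ge1}k\|v_k\|^2\ \ge\ \|v\|^2 .$$
The function $v$ vanishes on $\partial SM$. Also $P_sv\in\mathcal F_1$, because $e^{sw}u-v\in\mathcal F_0$ and $P_s\mathcal F_0\subset\mathcal F_1$. Lemma 4 for the pair $(A_s,\Phi)$ now gives
$$s\sum_{k\ge1}k\,\big((Lh_0)v_k,v_k\big)+\operatorname{Re}(Rv,Vv)\le\tfrac12\|\Theta\|_\infty E .$$
The first term is at least $scE$. By (3), $R$ has no modes outside $[-2,2]$, so
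$$|(Rv,Vv)|\le\|R\|_\infty\sum_{\substack{j,k\ge1\\|j-k|\le2}}k\,\|v_j\|\,\|v_k\|\le10\,\|R\|_\infty E .$$
Here we used $k\le 3j$, which gives $2k\|v_j\|\|v_k\|\le3j\|v_j\|^2+k\|v_k\|^2$. Altogether,
$$\big(sc-10\|R\|_\infty-\tfrac12\|\Theta\|_\infty\big)E\le0 .$$
The quantities $c$, $R$ and $\Theta$ do not depend on $s$, so $v=0$ for large $s$. Then $e^{sw}u\in\mathcal F_0$, and hence $u\in\mathcal F_0$. $\square$

## 5. Smoothness

**Lemma 6.** *If $f\in C^\infty(SM,\mathbb C^n)$ and $I_{A,\Phi}f=0$, then $u^f$ is smooth on $SM$.*

*Proof.* Extend $A$, $\Phi$ and $f$ smoothly to $SN$. Let $G(z,t)$ be the value at $z$ of the solution of $Pu=-f$ along the orbit of $z$ that vanishes at time $t$. By ODE theory, $G$ is smooth.

For $z\in SM$, let $\tau_-(z)\le0\le\tau_+(z)$ be the times at which its geodesic enters and leaves $M$. Since $u^f$ vanishes at both ends,
$$u^f(z)=G(z,\tau_+(z))=G(z,\tau_-(z)). \tag{5}$$
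If $z$ is not a tangent vector of $\partial M$, its geodesic leaves $M$ transversally, by strict convexity. Then $\tau_+$, and hence $u^f$, is smooth near $z$.

Let $z_0$ be tangent to $\partial M$. By strict convexity, $t\mapsto r(\varphi_tz_0)$ has a nondegenerate local minimum at $t=0$, with value $0$. For $z$ near $z_0$, the implicit function theorem and Taylor's formula give
$$r(\varphi_tz)=(t-t_0(z))^2q(z,t)-\mu(z)$$
for small $t$, with $t_0,\mu,q$ smooth, $q>0$ and $t_0(z_0)=\mu(z_0)=0$. Use $\sigma=(t-t_0)\sqrt q$ as a new variable, and write $t=t(z,\sigma)$. For $z\in SM$ near $z_0$ we then have
$$\mu(z)\ge0,\qquad \tau_\pm(z)=t\big(z,\pm\sqrt{\mu(z)}\big).$$
Averaging the two expressions in (5) gives $u^f(z)=H(z,\sqrt{\mu(z)})$, where $H(z,\sigma)$ is the even part in $\sigma$ of $G(z,t(z,\sigma))$.

It remains to recall why $H(z,\sqrt\mu)$ is smooth in $(z,\mu)$ for $\mu\ge0$ whenever $H$ is smooth and even in $\sigma$ (Whitney [Wh43]). For $\mu>0$, its $\mu$-derivative is $\widetilde H(z,\sqrt\mu)$, where
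$$\widetilde H(z,\sigma)=\frac{\partial_\sigma H(z,\sigma)}{2\sigma}=\frac12\int_0^1(\partial_\sigma^2H)(z,a\sigma)\,da .$$
This function is again smooth and even in $\sigma$. By induction, all derivatives of $H(z,\sqrt\mu)$ extend continuously to $\mu=0$. $\square$

## 6. Proofs of the theorems

*Proof of Theorem 1.* The function $u=u^f$ vanishes on $\partial SM$ and is smooth by Lemma 6. Since $Pu=-f\in\mathcal F_1$, Proposition 5 gives $u\in\mathcal F_0$.

The complex conjugate pair $(\bar A,\bar\Phi)$ is also unitary, and $(X+\bar A+\bar\Phi)\bar u=-\bar f\in\mathcal F_1$. So $\bar u\in\mathcal F_0$ as well, and therefore $u=u_0$.

Thus $p=-u$ is a smooth function on $M$ that vanishes on $\partial M$, and $F+\alpha=\Phi p+(dp+Ap)$. Comparing modes gives $F=\Phi p$ and $\alpha=dp+Ap$. $\square$

*Proof of Theorem 2.* We follow the reduction in [PSU12, §8]. The function $U=U_{A,\Phi}U_{B,\Psi}^{-1}$ is unitary and equals $\mathrm{Id}$ on $\partial SM$. Along geodesics it satisfies
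$$XU+(A+\Phi)U-U(B+\Psi)=0. \tag{6}$$
The maps $\hat A:Y\mapsto AY-YB$ and $\hat\Phi:Y\mapsto\Phi Y-Y\Psi$ form a unitary pair on $\mathbb C^{n\times n}$ with the Hilbert–Schmidt inner product. The function $W=U-\mathrm{Id}$ vanishes on $\partial SM$ and solves
$$(X+\hat A+\hat\Phi)W=-(\Phi-\Psi+A-B).$$
By Theorem 1, $W$ is a smooth function on $M$, and so is $U$. Comparing modes in (6) gives $dU+AU=UB$ and $\Phi U=U\Psi$. $\square$

## 7. Remarks

**Tensors.** The same proof covers tensors of any order. Suppose $f$ is smooth with only modes $|k|\le m$, where $m\ge1$, and $I_{A,\Phi}f=0$. Let $\zeta=e^{i\theta}$, where $\theta$ is the angle from a fixed unit vector field on the disc $M$. Then $\zeta^{-1}Xζ$ is an imaginary 1-form, and
$$\big(P+(m-1)\zeta^{-1}X\zeta\big)(\zeta^{1-m}u^f)=-\zeta^{1-m}f\in\mathcal F_1 .$$
Lemma 6 and Proposition 5 give $u^f\in\mathcal F_{m-1}$. By conjugation, $u^f$ has only modes $|k|\le m-1$. For $A=0$ and $\Phi=0$ this is the tensor tomography theorem of [PSU13].

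**Non-unitary pairs.** Paternain and Salo [PS20] deduce Theorems 1 and 2 for arbitrary complex pairs from the unitary case, the smoothness statement of Lemma 6, and a loop group factorization. The proof of Lemma 6 does not use unitarity. So their theorem also becomes independent of microlocal analysis.

**Scope of Lemma 3.** We do not reprove the surjectivity of $I_0^*$, or the existence of holomorphic integrating factors for every 1-form. Neither is needed. The absence of conjugate points enters the argument only through (2).
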